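\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{{\bf C}}
\def\R{{\bf R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}

\title{Non-real zeros of $f'+f^m$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g$ be real, transcendental and meromorphic, and let
$c\in\R\setminus\{0\}$. Bergweiler, Eremenko and Langley proved that
$g^ng'-c$ has infinitely many non-real zeros when $n\geq3$, and also when
$n=2$ and $g$ has finitely many poles. We give one short proof of both
statements. Apart from basic complex analysis, it uses only Nevanlinna's first
fundamental theorem and the lemma on the logarithmic derivative.
\end{abstract}

\section{Introduction and results}

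Call a function meromorphic in the plane \emph{real} if its values on $\R$ lie
in $\R\cup\{\infty\}$. The subject of this note goes back to a theorem of
Sheil-Small~\cite{ss}.

\begin{thmL}
For a real polynomial $f$ of degree $d$, there are at least $d-1$ non-real
points at which $f'+f^2=0$ and $f\neq0$.
\end{thmL}

Its transcendental counterpart lies much deeper. It is contained in
\cite[Theorem~1.3]{bel}, in the paper which completed the proof of Wiman's
conjecture.

\begin{thmL}\label{B}
For a real transcendental meromorphic function $f$ with finitely many poles,
there are infinitely many non-real points at which $f'+f^2=0$ and $f\neq0$.
\end{thmL}

Hayman~\cite{h} had shown that for $m\geq5$ the function $f'+f^m$ has infinitely
many zeros whenever $f$ is transcendental and meromorphic. The main theorem of
Bergweiler, Eremenko and Langley in~\cite{src}, numbered Theorem~4 there, says
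that for real $f$ infinitely many of these zeros lie off the real axis. No
restriction on the poles is needed.

\begin{thm}\label{t1}
If $m\geq5$ is an integer and $f$ is a real transcendental meromorphic
function, then there are infinitely many non-real points at which $f'+f^m=0$
and $f\neq0$.
\end{thm}

With $g=1/f$ we have $f'+f^m=g^{-m}(1-g^{m-2}g')$, and $g$ is finite and
non-zero wherever $g^{m-2}g'=1$. So Theorem~\ref{t1} follows from case (a) of
the next result, which combines Corollary~6 and Theorem~8 of~\cite{src}.

\begin{thm}\label{t2}
Let $g$ be real, transcendental and meromorphic, let $c\in\R\setminus\{0\}$,
and let $n$ be an integer. Assume that

{\rm (a)} $n\geq3$, or

{\rm (b)} $n=2$ and $g$ has finitely many poles.

\noindent
Then $g^ng'$ takes the value $c$ at infinitely many non-real points.
\end{thm}

The proof of Theorem~\ref{t1} in \cite{src}, the only one we have found in the
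literature, begins with a reduction to finite order. This needs Pang's
rescaling lemma~\cite{pang}, Hayman's theorem, and a version of
Theorem~\ref{t1} for rational functions. The proof then applies the
Bergweiler--Eremenko theorem on indirect singularities~\cite{be}, the
Denjoy--Carleman--Ahlfors theorem and Fatou's theorem on parabolic basins, and
ends with an appeal to Theorem~\ref{B}. Rescaling fails in case (b), which is
treated separately with the Tsuji characteristic.

We prove both cases together, directly for the given function, and quote none
of these results. (The statements in \cite{src} on rational functions and on
$f'+f^m+c$ are not considered here.) As in \cite{be,src}, the zeros of $g$ are
viewed as multiple fixed points of $G(z)=z-g(z)^{n+1}/(n+1)$. Such a fixed
point attracts a singular value of $G$ (Section~2), so the main task is to
bound the number of non-real singular values.

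The new step is Lemma~\ref{sing}. It attaches an explicit subharmonic function
to each of the values in question, and then counts these functions by the mean
value inequality. No classification of singularities is needed, and $G$ need
not have finite order. The remaining input is one classical inequality of
Milloux, used twice. In the half-plane it supplies the hypothesis of
Lemma~\ref{sing}. In the plane, together with Rolle's theorem, it shows that
$g$ has infinitely many zeros, and this replaces Theorem~\ref{B}.

Throughout, $z=x+iy$, $H=\{y>0\}$, area measure is denoted by $dA$, and
$G^{\circ j}$ is the $j$th iterate of $G$.

\section{A result from complex dynamics}

Let $G$ be a non-constant real meromorphic function. Call $a\in H$
\emph{regular} if it lies in a disc $D\subset H$ such that $G$ maps every
component of $H\cap G^{-1}(D)$ conformally onto $D$. Let $E$ be the set of the
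remaining points of $H$, the \emph{singular values}. Then $G|_H$ is a covering
over the open set $H\setminus E$. Hence a holomorphic map from a simply
connected domain into $H\setminus E$ can be lifted under $G$ to a holomorphic
map into $H$. The value of the lift at one point may be any of the preimages in
$H$, and this choice determines the lift.

The following is the form of Fatou's theorem \cite[\S10]{mil} that we need. The
role of the sign of $b$ was observed in \cite[\S4]{src}. We include a proof.

\begin{lem}\label{dyn}
Suppose that $\Im\zeta\geq0$ and
\[
G(z)=z-b(z-\zeta)^{\nu+1}+O\bigl((z-\zeta)^{\nu+2}\bigr),\quad z\to\zeta,
\]
where $b\neq0$ and $\nu\geq2$. If $\zeta$ is real and $\nu=2$, suppose also
that $b<0$. Then $G^{\circ j}(a)\to\zeta$ for some $a\in E$.
\end{lem}

{\em Proof.} Choose $\theta$ with $be^{i\nu\theta}>0$. If $\zeta$ is real then
so is $b$, and we take $\theta=\pi/\nu$ when $b<0$ and $\theta=2\pi/\nu$ when
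$b>0$. By our hypotheses the sector $|\arg(z-\zeta)-\theta|<\pi/(2\nu)$ then
lies in $H$. So for real and non-real $\zeta$ alike, the function
\[
\chi(t)=\zeta+e^{i\theta}(\nu|b|t)^{-1/\nu}\qquad\text{(principal branch)}
\]
maps $\Pi=\{\Re t>R\}$ into $H$ when $R$ is large. It is injective, with left
inverse $\tau(z)=1/(\nu b(z-\zeta)^\nu)$.

Since $\tau(G(z))=\tau(z)+1+O(z-\zeta)$, we may take $R$ so large that
$\Gamma=\tau\circ G\circ\chi$ is holomorphic in $\Pi$ and satisfies
\begin{equation}\label{gam}
|\Gamma(t)-t-1|<\tfrac12,\quad t\in\Pi .
\end{equation}
Thus $\Gamma(\Pi)\subset\Pi$. Moreover $G\circ\chi=\chi\circ\Gamma$, because
the quotient of $G(\chi(t))-\zeta$ and $\chi(\Gamma(t))-\zeta$ is a $\nu$th
root of unity and tends to $1$ as $t\to\infty$. Hence the orbit under $G$ of
every point of $\chi(\Pi)$ tends to $\zeta$. Fix $t_0\in\Pi$ and put
$t_j=\Gamma^{\circ j}(t_0)$.

Assume that no orbit starting in $E$ tends to $\zeta$. We construct holomorphic
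maps $\psi_j\colon\Pi\to H$ with
\begin{equation}\label{psi}
G\circ\psi_j=\psi_j\circ\Gamma,\qquad \psi_j\circ\Gamma^{\circ j}=\chi ,
\end{equation}
beginning with $\psi_0=\chi$. Given $\psi_j$, we have
$G^{\circ j}\circ\psi_j=\chi$ by (\ref{psi}), so $\psi_j$ omits $E$. As
$G(\psi_j(t_0))=\psi_j(t_1)$, there is a lift $\psi_{j+1}$ with
$G\circ\psi_{j+1}=\psi_j$ and $\psi_{j+1}(t_1)=\psi_j(t_0)$. Now
$\psi_{j+1}\circ\Gamma$ and $\psi_j$ are lifts of $\psi_j\circ\Gamma$ which
agree at $t_0$. So they are equal, and (\ref{psi}) follows for $j+1$.

For the hyperbolic distances in $H$ and $\Pi$, the Schwarz--Pick lemma now
gives
\[
d_H\bigl(\chi(t_0),\chi(t_1)\bigr)
=d_H\bigl(\psi_j(t_j),\psi_j(t_{j+1})\bigr)\leq d_\Pi(t_j,t_{j+1}).
\]
The right side tends to $0$, since $\Re t_j\to\infty$ and $|t_{j+1}-t_j|<3/2$
by (\ref{gam}). But $\chi(t_0)\neq\chi(t_1)$, a contradiction.\hfill$\Box$

\section{A bound for the number of singular values}

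The next lemma does the work done in \cite{src} by the theorems of
Bergweiler--Eremenko and Denjoy--Carleman--Ahlfors. Its proof shares with the
latter theorem (see \cite{e}) the plan of producing subharmonic functions with
disjoint supports. Our functions come from the computation behind Ahlfors'
version of the Schwarz lemma~\cite{a}, and the way of counting them is in the
spirit of Li and Wang~\cite{lw}. A related link between expansion and the
absence of singular values appears in~\cite{rs}.

\begin{lem}\label{sing}
Let $G$ be a non-constant real meromorphic function such that $G'$ has finitely
many zeros in $H$ and
\begin{equation}\label{int}
\int_H\log^+\frac1{|G'(z)|}\,\frac{dA}{|z+i|^4}<\infty .
\end{equation}
Then $E$ is finite.
\end{lem}

{\em Proof.} Let $E_0$ be the finite set of values taken by $G$ at the zeros of
$G'$ in $H$. Consider a disc $D=\{|w-a|<\delta\}$ whose closure lies in
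$H\setminus E_0$, and put
\[
F=\frac{G-a}{\delta},\qquad \Omega=H\cap G^{-1}(D),\qquad
u=\log\frac{1-|F|^2}{2y|F'|}\quad\text{in }\Omega .
\]
Define $v=\max\{u,0\}$ in $\Omega$ and $v=0$ in $\C\setminus\Omega$.

\medskip
{\em Step 1: $v$ is subharmonic in $\C$.} At a finite boundary point of
$\Omega$ the value of $G$ lies in $\overline D$, and so is finite and non-real.
Because $G$ is real, such a point lies in $H$. Therefore $|F|=1$ and $F'\neq0$
there, and $u$ tends to $-\infty$. This shows that $v$ is continuous. In
$\Omega$ the function $\log|F'|$ is harmonic, and so
\[
\Delta u=\frac1{y^2}-\frac{4|F'|^2}{(1-|F|^2)^2}=\frac{1-e^{-2u}}{y^2}.
\]
Hence $v$ is subharmonic where it is positive. At the zeros of $v$ the mean
value inequality is trivial.

\medskip
{\em Step 2: if $v\equiv0$ then $a$ is regular.} In this case
\[
\frac{|dz|}{y}\leq\frac{2|dF|}{1-|F|^2}\quad\text{in }\Omega ,
\]
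so the local inverses of $F$ do not increase hyperbolic length. Let
$z_0\in\Omega$, and continue the local inverse $\eta$ with $\eta(F(z_0))=z_0$
along a smooth path $\gamma\colon[0,1]\to\{|w|<1\}$ starting at $F(z_0)$.
Suppose that the continuation exists on $[0,s)$, with values in $\Omega$. The
lifted path has finite hyperbolic length, so it converges to a point
$z^*\in H$. Since $F(z^*)=\gamma(s)$, we have $z^*\in\Omega$ and
$F'(z^*)\neq0$, and the continuation extends to a neighbourhood of $s$.

By the monodromy theorem, $\eta$ extends to a holomorphic map of the unit disc
into $\Omega$. Its image $\{z\in\Omega:\eta(F(z))=z\}$ is connected, open and
relatively closed in $\Omega$, so it is the component containing $z_0$. Thus
$G$ maps each component of $\Omega$ conformally onto $D$.

\medskip
{\em Step 3: counting.} Let $a_1,\dots,a_p$ be distinct points of
$E\setminus E_0$, and choose disjoint discs as above centred at them. The
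corresponding subharmonic functions $v_1,\dots,v_p$ are positive on disjoint
sets. By Step~2, none of them vanishes identically. Put
\[
I_j(R)=\int_{|z|<R}v_j\,dA .
\]
In $H$ we have $v_j\leq\log^+(1/|G'|)+\log^+(1/y)+O(1)$, and so (\ref{int})
gives
\begin{equation}\label{up}
I_j(R)=O(R^4),\quad R\to\infty .
\end{equation}

Let $\alpha_j(R)$ be the proportion of the area of $\{|z|<R\}$ on which
$v_j>0$. For $|z|<R$ the mean value inequality on the disc of radius $R$ about
$z$ yields $v_j(z)\leq I_j(2R)/(\pi R^2)$. Integrating over the set where
$v_j>0$, we obtain
\[
I_j(R)\leq\alpha_j(R)\,I_j(2R).
\]
Since $\sum_j\alpha_j(R)\leq1$, the geometric mean of the $\alpha_j(R)$ is at
most $1/p$. So the geometric mean $I=(I_1\cdots I_p)^{1/p}$ satisfies
$I(2R)\geq p\,I(R)$. As $I(R)>0$ for large $R$, comparison with (\ref{up})
shows that $p\leq16$.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}

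Replacing $g(z)$ by $g(z/c)$, we may assume that $c=1$. Put
\[
k=n+1,\qquad \phi=\frac{g^k}{k},\qquad G(z)=z-\phi(z),\qquad
L=\frac{G''}{G'}=\frac{\phi''}{\phi'-1}.
\]
These functions are real, and $L\not\equiv0$ since $g$ is transcendental.
Suppose, for a contradiction, that $G'=1-g^ng'$ has only finitely many non-real
zeros.

We use the standard notation of Nevanlinna theory \cite{hay} in two settings.
\begin{itemize}
\item In the \emph{plane}, $T(r,h)$, $m(r,h)$, $N(r,h)$ and $\overline N(r,h)$
have their usual meaning, $r\to\infty$, and $\lambda(r)=\log r$. A set of radii
is \emph{exceptional} if it has finite measure.
\item In the \emph{half-plane}, these symbols refer to $h\circ M$ in the unit
disc, where $M(w)=i(1+w)/(1-w)$. Here $r\to1$ and $\lambda(r)=\log(1/(1-r))$,
and a set $X$ is \emph{exceptional} if $\int_X dr/(1-r)<\infty$.
\end{itemize}
In both settings primes denote $d/dz$. For non-constant $h$ we have the first
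fundamental theorem, $T(r,1/h)=T(r,h)+O(1)$, and the lemma on the logarithmic
derivative \cite[\S\S2.2--2.3]{hay},
\begin{equation}\label{lld}
m(r,h'/h)=O\bigl(\log^+T(r,h)+\lambda(r)\bigr)
\quad\text{outside an exceptional set}.
\end{equation}
In the half-plane, (\ref{lld}) follows from the lemma for $h\circ M$ in the
disc, because $|1/M'|\leq2$.

Write $S(r)$ for any quantity which is $O(\log^+T(r,g)+\lambda(r))$ outside an
exceptional set. By (\ref{lld}) we have $m(r,\phi'/\phi)=S(r)$, and hence
\begin{equation}\label{TG}
T(r,G')=T(r,\phi')+O(1)\leq2kT(r,g)+S(r).
\end{equation}
Applying (\ref{lld}) to $\phi'$ and $G'$, we find that $m(r,\phi''/\phi)$ and
$m(r,L)$ are also $S(r)$.

The next lemma is Milloux' inequality \cite[Theorem~3.2]{hay}, in the form in
which Hayman~\cite{h} applied it to powers.

\begin{lem}\label{mil}
Let $N_0(r)$ be the counting function of those zeros of $L$ at which $g\neq0$.
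Then, in both settings,
\begin{equation}\label{M}
kT(r,g)\leq\overline N(r,g)+2\overline N(r,1/g)+\overline N(r,1/G')
-N_0(r)+S(r).
\end{equation}
\end{lem}

{\em Proof.} The identity
\[
\frac1\phi=\frac{\phi'}{\phi}-\frac{\phi''}{\phi}\cdot\frac1L
\]
and the first fundamental theorem give
\[
m(r,1/\phi)\leq m(r,1/L)+S(r)=N(r,L)-N(r,1/L)+S(r).
\]
Adding $N(r,1/\phi)$, we obtain
\[
kT(r,g)\leq N(r,L)+N(r,1/\phi)-N(r,1/L)+S(r).
\]
Here $N(r,L)=\overline N(r,g)+\overline N(r,1/G')$. Also, a zero of $\phi$ of
multiplicity $s\geq3$ is a zero of $L$ of multiplicity $s-2$. Hence
$N(r,1/\phi)-N(r,1/L)=2\overline N(r,1/g)-N_0(r)$.\hfill$\Box$
\medskip

We apply (\ref{M}) first in the half-plane. The idea of obtaining growth
estimates in this way goes back to Levin and Ostrovskii~\cite{lo}. It is used
in \cite{bel}, and in \cite[\S4]{src} for case (b).

\begin{lem}\label{growth}
The function $G$ satisfies {\rm(\ref{int})}.
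\end{lem}

{\em Proof.} In the half-plane setting, $\overline N(r,1/G')=O(1)$. So
(\ref{M}) gives $(k-3)T(r,g)\leq S(r)$ in case (a), where $k\geq4$. In case (b)
we have $k=3$ and $\overline N(r,g)=O(1)$, and (\ref{M}) gives
$T(r,g)\leq S(r)$. In either case $T(r,g)=O(\lambda(r))$ outside an exceptional
set, and by (\ref{TG}) the same is true of $T(r,G')$.

For $r$ near $1$ the interval $[r,(1+r)/2]$ is not contained in the exceptional
set. As $T(r,G')$ is non-decreasing, it follows that
\[
m(r,1/G')\leq T(r,G')+O(1)=O\Bigl(\log\frac1{1-r}\Bigr)
\]
for all $r$ near $1$. Therefore $\log^+|1/G'(M(w))|$ is integrable over the
unit disc. This is (\ref{int}), since $|dw/dz|^2=4/|z+i|^4$.\hfill$\Box$
\medskip

In the plane we combine (\ref{M}) with Rolle's theorem, a device used in
\cite[\S5]{src} for $f'+f^m+c$.

\begin{lem}\label{zeros}
The function $g$ has infinitely many zeros.
\end{lem}

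{\em Proof.} Between two consecutive real zeros of $G'$ there is either a pole
of $g$ or, by Rolle's theorem, a zero of $L$. A zero of $L$ is a zero of $g$ or
is counted by $N_0$. Since $G'$ has finitely many non-real zeros, we have in
the plane setting
\[
\overline N(r,1/G')\leq\overline N(r,g)+\overline N(r,1/g)+N_0(r)+O(\log r).
\]
On substituting this into (\ref{M}) the terms $N_0(r)$ cancel, leaving
\[
(k-2)T(r,g)\leq3\overline N(r,1/g)+S(r).
\]
If $g$ had finitely many zeros, this would give $T(r,g)=O(\log r)$ outside a
set of finite measure. That is impossible for transcendental $g$.\hfill$\Box$
\medskip

We can now finish the proof. By Lemmas~\ref{growth} and~\ref{sing}, the set $E$
of singular values of $G$ is finite. By Lemma~\ref{zeros} and symmetry, $g$ has
infinitely many zeros $\zeta$ with $\Im\zeta\geq0$. At such a zero, of
multiplicity $q$, the function $G$ has the expansion in Lemma~\ref{dyn} with
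$\nu=kq-1\geq2$.

In case (a) we have $\nu\geq3$, so Lemma~\ref{dyn} applies to all these zeros.
In case (b), $\nu=2$ only when $q=1$, and then $b=g'(\zeta)^3/3$. So
Lemma~\ref{dyn} applies unless $\zeta$ is real and $g'(\zeta)>0$. If all but
finitely many zeros were of this kind then, as $g$ has finitely many poles,
there would be two consecutive real zeros with $g'>0$ at both and no pole
between them. This is impossible.

Thus in both cases there are infinitely many points $\zeta$, each of which is
the limit of an orbit starting in $E$. But $E$ is finite, and an orbit has at
most one limit. This contradiction proves Theorem~\ref{t2}, and with it
Theorem~\ref{t1}.\hfill$\Box$

\section{Examples}

The first two examples are taken from \cite[\S6]{src}. They show that the
ranges of $m$ and $n$ cannot be enlarged.
\medskip

\noindent
1. For $g(z)=2\sin z$ the equation $gg'=1$ reads $\sin2z=1/2$, and its
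solutions are real. So $n=2$ cannot be replaced by $n=1$ in
Theorem~\ref{t2}(b).
\medskip

\noindent
2. Let $f=12+t$, where $t=-\tan(12^4z)$. Then $f'+f^4=P(t)$ with
$P(t)=(12+t)^4-12^4(1+t^2)$. Since $P(0)=0$, $P'(0)>0$ and $P(1)<0$, the monic
quartic $P$ has four real roots, and so $f'+f^4$ has only real zeros. Thus
Theorem~\ref{t1} fails for $m=4$, and $g=1/f$ shows that the condition on the
poles in Theorem~\ref{t2}(b) is needed. Every zero of this $g$ is real with
$g'>0$, which is the case excluded in Lemma~\ref{dyn}.
\medskip

\noindent
3. The function $G(z)=\tan z$ has no critical points, and it satisfies
(\ref{int}) because $\log^+(1/|G'|)\leq2y$ in $H$. Its asymptotic value $i$
belongs to $E$. So under the hypotheses of Lemma~\ref{sing} the set $E$ may
contain points which are not critical values.

\begin{thebibliography}{99}

\bibitem{a} L.~V. Ahlfors, An extension of Schwarz's lemma,
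{\em Trans. Amer. Math. Soc.} 43 (1938), 359--364.

\bibitem{be} W. Bergweiler and A. Eremenko, On the singularities of the inverse
to a meromorphic function of finite order,
{\em Rev. Mat. Iberoamericana} 11 (1995), 355--373.

\bibitem{bel} W. Bergweiler, A. Eremenko and J.~K. Langley, Real entire
functions of infinite order and a conjecture of Wiman,
{\em Geom. Funct. Anal.} 13 (2003), 975--991.

\bibitem{src} W. Bergweiler, A. Eremenko and J.~K. Langley, Zeros of
differential polynomials in real meromorphic functions,
{\em Proc. Edinb. Math. Soc.} 48 (2005), 279--293. Numbering refers to
arXiv:math/0407207.

\bibitem{e} A. Eremenko, Singularities of inverse functions, arXiv:2110.06134.

\bibitem{h} W.~K. Hayman, Picard values of meromorphic functions and their
derivatives, {\em Ann. of Math.} 70 (1959), 9--42.

\bibitem{hay} W.~K. Hayman, {\em Meromorphic Functions}, Clarendon Press,
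Oxford, 1964.

\bibitem{lo} B.~Ya. Levin and I.~V. Ostrovskii, The dependence of the growth of
an entire function on the distribution of the zeros of its derivatives,
{\em Sibirsk. Mat. Zh.} 1 (1960), 427--455.

\bibitem{lw} P. Li and J. Wang, Counting massive sets and dimensions of
harmonic functions, {\em J. Differential Geom.} 53 (1999), 237--278.

\bibitem{mil} J. Milnor, {\em Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, Princeton, 2006.

\bibitem{pang} X.~C. Pang, Bloch's principle and normal criterion,
{\em Sci. China Ser. A} 32 (1989), 782--791.

\bibitem{rs} L. Rempe-Gillen and D. Sixsmith, Hyperbolic entire functions and
the Eremenko--Lyubich class: class $\mathcal B$ or not class $\mathcal B$?,
{\em Math. Z.} 286 (2017), 783--800.

\bibitem{ss} T. Sheil-Small, On the zeros of the derivatives of real entire
functions and Wiman's conjecture, {\em Ann. of Math.} 129 (1989), 179--193.

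\end{thebibliography}
\end{document}
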